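\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ph}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\times}
\newcommand{\cmp}{\mathbin{\odot}}
\newcommand{\tup}{\underline}
\newcommand{\rep}[1]{\widetilde{\tup{#1}}}
\newcommand{\free}[1]{\mathcal{L}^{#1}}
\newcommand{\twist}[1]{L^{\dagger}_{#1}}
\newcommand{\AF}{\mathbb{AF}_p}
\newcommand{\AG}{\mathbb{AG}}
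\newcommand{\AP}{\mathbb{AP}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\incl}{incl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pev}{\partial ev}
\DeclareMathOperator{\wind}{wind}

\title{Evaluation maps for fusion systems by way of stable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Reeh, Schlank, and Stapleton proved that the evaluation map of a free loop space extends to a natural transformation on the Burnside category of saturated fusion systems. We give a short proof of their theorem and of its compatibility with $p$-completion. A universal property, stated in terms of group homomorphisms alone, replaces their calculations with transfers.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{RSS1}, Reeh, Schlank, and Stapleton made the evaluation map $S^1\x \free{}X\to X$ natural with respect to transfers by twisting the functor $S^1\x\free{}(-)$. In the sequel \cite{RSS2}, they carried the construction from finite groups over to saturated fusion systems, and hence to $p$-completed classifying spectra of finite groups. The purpose of this paper is to give a short proof of the main theorem of the sequel.

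In the Burnside category, a saturated fusion system $\cF$ on a $p$-group $S$ is the summand of $S$ cut out by the characteristic idempotent $\omega_\cF$. A functor $L$ defined on $p$-groups therefore comes with a candidate for $L(\cF)$, the summand of $L(S)$ cut out by $L(\omega_\cF)$. The problem is to express this summand in terms of centralizer fusion systems.

In \cite{RSS2} this is done by calculating with the matrix $L(\omega_\cF)$, which requires knowing what $L$ does to transfers. We determine the maps out of the summand instead. These are the stable elements, and stability refers only to group homomorphisms, on which the twist has no effect. The extension axiom for $\cF$ then sorts the stable elements according to centralizers.

\subsection*{In more detail}

Fix a prime $p$. Let $\AG$ be the Burnside category of formal unions of finite groups, and let $\AF$ be the $p$-complete Burnside category of saturated fusoids, that is, of formal unions of saturated fusion systems. Composition is written from left to right and denoted by $\cmp$. The $n$-fold free loop space of $\cF$ is modeled by
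\[
\free n\cF=\coprod_{\tup a}C_\cF(\tup a),
\]
where $\tup a$ runs through fully centralized representatives of the $\cF$-conjugacy classes of commuting $n$-tuples. For an arbitrary commuting tuple $\tup a$ with representative $\tup b$, there is a canonical morphism $\zeta_{\tup a}^{\tup b}\colon C_S(\tup a)\to C_\cF(\tup b)$. These notions are recalled in Sections \ref{secRecollections} and \ref{secLoops}.

The circle is modeled by $\T=\Z/p^e$, and we write $\tup a^{\tup t}=a_1^{t_1}\dotsm a_n^{t_n}$ for $\tup t\in\T^n$. In \cite{RSS2}, $e$ is understood to be large enough for the finitely many objects in any given calculation. Accordingly, we fix an arbitrary $e$ and let all $p$-groups have exponent dividing $p^e$. This class is closed under subgroups and under products with $\T$.

\begin{theorem}[{\cite[Theorem 1.1]{RSS2}}]\label{thmIntroMain}
There are functors $\twist n\colon\AF\to\AF$, for $n\geq0$, such that the following hold.
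\begin{enumerate}
\item[$(\emptyset)$] On formal unions of $p$-groups, $\twist n$ is the $\Z_p$-linearization of the functor of \cite[Section 3]{RSS1}.
\item[$(i)$] $\twist 0=\Id_{\AF}$.
\item[$(ii)$] $\twist n(\cF)=\T^n\x\free n\cF$ for every saturated fusoid $\cF$.
\item[$(iii)$] There is an action of $\Sigma_n$ on $\free n\cF$ in which $\sigma$ maps the component $C_\cF(\tup a)=C_\cF(\sigma\tup a)$ by the isomorphism $\zeta_{\sigma\tup a}^{\tup b}$, where $\tup b$ represents the permuted tuple $\sigma\tup a$. Letting $\sigma$ permute the coordinates of $\T^n$ as well gives a natural isomorphism $\twist n\Rightarrow\twist n$.
\item[$(iv)$] If $\cE$ and $\cF$ are saturated fusion systems on $R$ and $S$, and $\ph\colon R\to S$ is fusion preserving, then
\[\twist n([R,\ph]_\cE^\cF)=\T^n\x\free n([R,\ph]_\cE^\cF).\]
The matrix $\free n([R,\ph]_\cE^\cF)$ maps the component $C_\cE(\tup a)$ to $C_\cF(\tup b)$, where $\tup b$ represents $\ph(\tup a)$, by
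$[C_R(\tup a),\ph]_{C_\cE(\tup a)}^{C_S(\ph(\tup a))}\cmp\zeta_{\ph(\tup a)}^{\tup b}$.
\item[$(v)$] The evaluation maps $\ev\colon\T^n\x\free n\cF\to\cF$, given on the component of $\tup a$ by $(\tup t,z)\mapsto\tup a^{\tup t}z$, form a natural transformation $\twist n\Rightarrow\Id_{\AF}$.
\item[$(vi)$] The fusion preserving maps $\pev\colon\T\x C_\cF(a_1,\dotsc,a_{n+1})\to C_\cF(a_1,\dotsc,a_n)$, $(t,z)\mapsto a_{n+1}^tz$, give a natural transformation $\T^n\x\pev\colon\twist{n+1}\Rightarrow\twist n$.
\item[$(vii)$] For $n,m\geq0$ and representative $(n+m)$-tuples $(\tup x,\tup y)$, the fusion preserving maps
\[
\T^{n+m}\x C_\cF(\tup x,\tup y)\to\T^m\x C_{\T^n\x C_\cF(\tup x)}(\tup0\x\tup y),\qquad((\tup s,\tup r),z)\mapsto(\tup r,(\tup s,z)),
\]
embed $\twist{n+m}\cF$ in $\twist m\twist n\cF$ as the components whose $m$-tuples have zero $\T^n$-coordinate. These embeddings form a natural transformation $\twist{n+m}\Rightarrow\twist m\twist n$.
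\end{enumerate}
\end{theorem}

The untwisted functor $\free n$ in $(iv)$ will be constructed together with $\twist n$. The second theorem of \cite{RSS2} also follows quickly. It concerns the variant $\twist{n,p}\colon\AG\to\AG$ that uses only tuples of elements of $p$-power order.

\begin{theorem}[{\cite[Theorem 1.2]{RSS2}}]\label{thmIntroCompletion}
For every $n\geq0$, the functors $(-)^\wedge_p\circ\twist{n,p}$ and $\twist n\circ(-)^\wedge_p$ from $\AG$ to $\AF$ are equal.
\end{theorem}

The only earlier proof of Theorem \ref{thmIntroMain} that we know is the original one. It first identifies the summand cut out by $\free n(\omega_\cF)$, by recognizing certain sums of bisets as the characteristic idempotents of the centralizers \cite[Section 4]{RSS2}. It then compares $\twist n(\omega_\cF)$ with $\T^n\x\free n(\omega_\cF)$ by multiplying out their orbit decompositions in both orders \cite[Section 5]{RSS2}. Both steps rely on Reeh's explicit description of $\omega_\cF$ \cite{Reeh}. Neither step is needed here. Proposition \ref{propExtension} applies to every linear functor that has the expected values on homomorphisms, and it uses only the defining properties of $\omega_\cF$.

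Several ingredients come from earlier work. Lemma \ref{lemmaStable} is the stable element theorem, which goes back to Cartan and Eilenberg \cite[XII.10.1]{CE}. The form we need is due to Ragnarsson \cite[Corollary 6.4]{Ragnarsson} and Reeh--Yal\c{c}{\i}n \cite[Proposition 2.5]{RY}, and we include a proof. The idea of sorting stable elements by centralizers appears in the calculation of Lannes' $T$-functor on the cohomology of a fusion system by Broto--Levi--Oliver \cite[Section 5]{BLO}. From \cite{RSS2} we take the morphisms $\zeta$ and $I_\cF$, the argument that $\zeta$ is well defined, and the formal procedure for extending functors and natural transformations to summands. No result of \cite{RSS2} is assumed.

Like the original proof, ours starts from the case of $p$-groups, which is the subject of \cite{RSS1}. To keep the paper self-contained, we give a short proof of that case in an appendix.

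\subsection*{Outline}
Section \ref{secRecollections} sets up the Burnside category and proves the stable element theorem. Section \ref{secLoops} describes the maps out of $\free n\cF$, and Section \ref{secFunctors} uses this description to construct the functors. Theorem \ref{thmIntroMain} is proved in Section \ref{secProperties} and Theorem \ref{thmIntroCompletion} in Section \ref{secCompletion}. Appendix \ref{secGroups} treats finite groups.

\section{Recollections about fusion systems and stable elements}\label{secRecollections}

For finite groups $G$ and $H$, the group $\AG(G,H)$ is the Grothendieck group of finite $(G,H)$-bisets with free right action, and $X\cmp Y=X\x_HY$. It is spanned by the transitive bisets $[P,\ph]_G^H=G\x_{P,\ph}H$, where $P\leq G$ and $\ph\colon P\to H$. We identify a homomorphism $f\colon G\to H$ with $[G,f]_G^H$. Then $f\cmp g=g\circ f$ and $[P,\ph]_G^H=\tr_P\cmp\ph$, where $\tr_P=[P,\id]_G^P$.

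Morphisms between finite formal unions of groups are matrices of virtual bisets. A homomorphism of unions maps each component homomorphically into some component. Subgroups and tuples always lie in a single component. We write $\AP$ for the $\Z_p$-linearization of the full subcategory of $\AG$ on unions of $p$-groups, and from now on ``linear'' means $\Z_p$-linear.

A fusion system $\cF$ on a finite $p$-group $S$ is a category of injective homomorphisms between the subgroups of $S$. It contains the conjugations by elements of $S$, and each of its morphisms is an $\cF$-isomorphism followed by an inclusion. A subgroup $Q$ is \emph{fully centralized} if $|C_S(Q)|$ is maximal in its $\cF$-isomorphism class. We use the following standard facts about a saturated fusion system $\cF$.
\begin{enumerate}
\item[(F1)] An $\cF$-isomorphism from $P$ onto a fully centralized subgroup extends to an $\cF$-morphism on $PC_S(P)$. This is part of the definition of saturation \cite[Definition 1.2]{BLO}.
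\item[(F2)] The centralizer fusion system of a fully centralized subgroup is saturated, and so is a product of saturated fusion systems \cite[Proposition A.6 and Lemma 1.5]{BLO}.
\item[(F3)] There is a unique idempotent $\omega_\cF\in\AP(S,S)$ with the following properties \cite[Section 4 and Proposition 5.6]{Ragnarsson}. It is a linear combination of bisets $[P,\ph]_S^S$ with $\ph\in\cF(P,S)$, the number $|\omega_\cF|/|S|$ is a unit in $\Z_p$, and for all $\ph\in\cF(P,S)$ we have
\[
\ph\cmp\omega_\cF=\incl_P\cmp\omega_\cF\qquad\text{and}\qquad\omega_\cF\cmp[\ph P,\ph^{-1}]_S^P=\omega_\cF\cmp\tr_P.
\]
\end{enumerate}

For a saturated fusoid, $\omega_\cF$ is the diagonal matrix of the idempotents of the components. Throughout, $\cE$ and $\cF$ are saturated fusoids on $R$ and $S$, and $\cG$ is a third saturated fusoid. The category $\AF$ has morphisms
\[\AF(\cE,\cF)=\omega_\cE\cmp\AP(R,S)\cmp\omega_\cF.\]
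It contains $\AP$ as a full subcategory, each $p$-group carrying the fusion system of its own conjugations. The idempotent $\omega_\cF$ defines morphisms $q_\cF\colon S\to\cF$ and $t_\cF\colon\cF\to S$ with $q_\cF\cmp t_\cF=\omega_\cF$ and $t_\cF\cmp q_\cF=\id_\cF$. Writing $X_R^S$ for $X\in\AF(\cE,\cF)$ viewed in $\AP(R,S)$, we have
\begin{equation}\label{eqUnderlying}
q_\cE\cmp X=X_R^S\cmp q_\cF,\qquad X\cmp t_\cF=t_\cE\cmp X_R^S.
\end{equation}

For an abelian $p$-group $A$, the morphisms of $A\x\cF$ are the restrictions of the maps $\id_A\x\ph$ with $\ph$ in $\cF$. The idempotent $A\x\omega_\cF$ inherits the properties in (F3), so it equals $\omega_{A\x\cF}$. Thus $A\x(-)$ is a functor on $\AF$.

\begin{lemma}[Stable elements]\label{lemmaStable}
Let $L\colon\AP\to\AP$ be a linear functor. A morphism $x\colon L(S)\to\cG$ satisfies $L(\omega_\cF)\cmp x=x$ if and only if
\begin{equation}\label{eqStable}
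L(\ph)\cmp x=L(\incl_P)\cmp x\qquad\text{for all $P\leq S$ and $\ph\in\cF(P,S)$.}
\end{equation}
\end{lemma}

\begin{proof}
The condition is necessary because $\ph\cmp\omega_\cF=\incl_P\cmp\omega_\cF$. For the converse, write
\[
\omega=\omega_\cF=\sum c_{P,\ph}\,\tr_P\cmp\ph\qquad\text{and put}\qquad\bar\omega=\sum c_{P,\ph}\,\tr_P\cmp\incl_P.
\]
Condition \eqref{eqStable} gives $L(\omega)\cmp x=L(\bar\omega)\cmp x$, so it is enough to show that $\bar\omega=\id_S$. For this we may assume that $S$ has one component.

Let $\varepsilon\colon S\to1$ be the trivial homomorphism, and consider $u=\omega\cmp\varepsilon=\sum c_{P,\ph}[S/P]$ in the $p$-complete Burnside ring $\AP(S,1)$. Since $S\x_PZ\cong S/P\x Z$ for every $S$-set $Z$, composing with $\bar\omega$ is multiplication by $u$. By (F3) we have $\bar\omega\cmp\omega=\omega\cmp\omega=\omega$, and composing with $\varepsilon$ yields $u^2=u$. Each fixed point number $|u^Q|$, for $Q\leq S$, is therefore $0$ or $1$. It is congruent modulo $p$ to the unit $|u|=|\omega|/|S|$, so it is $1$. Hence $u=[S/S]$. As $\bar\omega$ is the image of $u$ under the linear map $[S/P]\mapsto[P,\incl]_S^S$, we get $\bar\omega=\id_S$.
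\end{proof}

A homomorphism $f\colon R\to S$ is \emph{fusion preserving} if for each $\ph\in\cE(P,R)$ there is $\psi\in\cF(fP,S)$ with $f\circ\ph=\psi\circ f|_P$. It defines the morphism $[R,f]_\cE^\cF=t_\cE\cmp f\cmp q_\cF$. By (F3), $f\cmp q_\cF$ satisfies \eqref{eqStable} for $\cE$ and $L=\Id$, so the lemma gives
\begin{equation}\label{eqForward}
q_\cE\cmp[R,f]_\cE^\cF=f\cmp q_\cF.
\end{equation}

\section{Maps out of the free loop space of a fusion system}\label{secLoops}

All tuples are commuting tuples, and each component has one $0$-tuple. Two $n$-tuples are \emph{$\cF$-conjugate} if an $\cF$-morphism carries one to the other entry by entry. A tuple $\tup a$ is fully centralized if the subgroup it generates is. In that case $C_\cF(\tup a)$ is the saturated fusion system on $C_S(\tup a)$ whose morphisms are the restrictions of those $\ph\in\cF(P,C_S(\tup a))$ for which $P\leq C_S(\tup a)$ contains $\tup a$ and $\ph(\tup a)=\tup a$.

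\begin{convention}\label{convReps}
For every saturated fusion system, we choose a fully centralized representative in each conjugacy class of tuples, and we write $\rep a$ for the representative of $\tup a$. Using (F1), we choose
\[
\rho_{\tup a}\in\cF(C_S(\tup a),C_S(\rep a))\qquad\text{with}\qquad\rho_{\tup a}(\tup a)=\rep a,
\]
taking the identity when $\tup a=\rep a$.

As in \cite{RSS2}, we require that deleting the last entry of a representative leaves a representative. This can be arranged by induction on the length. Indeed, if $(\tup a,c)$ is fully centralized, then so is its conjugate $(\rep a,\rho_{\tup a}(c))$, because $\rho_{\tup a}$ embeds the centralizer of the first in that of the second.
\end{convention}

We set
\[\zeta_{\tup a}^{\rep a}=\rho_{\tup a}\cmp q_{C_\cF(\rep a)}\colon C_S(\tup a)\to C_\cF(\rep a).\]
If $\tup a$ is fully centralized, then $\rho_{\tup a}$ is an isomorphism of fusion systems $C_\cF(\tup a)\to C_\cF(\rep a)$, and we use it to regard $C_\cF(\tup a)$ as a component of $\free n\cF$.

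Fix $n$ and an abelian $p$-group $A$. The cases of interest are $A=1$ and $A=\T^n$. For every $n$-tuple $\tup a$ in $S$, let
\[
j^\cF_{\tup a}\colon A\x C_S(\tup a)\to A\x\free n\cF
\]
be $A\x\zeta_{\tup a}^{\rep a}$ followed by the inclusion of the component of $\rep a$. If $\tup a$ is a representative, then $j^\cF_{\tup a}\cmp y$ is just row $\tup a$ of the matrix $y$. Given a homomorphism $f\colon P\to S$ and a tuple $\tup a$ in $P$, we abbreviate
\[f_*=\id_A\x f\colon A\x C_P(\tup a)\to A\x C_S(f\tup a).\]

\begin{definition}
A family of morphisms $x_{\tup a}\colon A\x C_S(\tup a)\to\cG$, indexed by all $n$-tuples in $S$, is \emph{$\cF$-compatible} if
\[
\ph_*\cmp x_{\ph\tup a}=(\incl_P)_*\cmp x_{\tup a}
\]
for all $P\leq S$, all $\ph\in\cF(P,S)$, and all $\tup a$ in $P$.
\end{definition}

\begin{prop}\label{propFamilies}
The rule $y\mapsto(j^\cF_{\tup a}\cmp y)_{\tup a}$ is a bijection from $\AF(A\x\free n\cF,\cG)$ to the set of $\cF$-compatible families.
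\end{prop}

\begin{proof}
Let $\ph\in\cF(P,S)$ and let $\tup a$ lie in $P$. The restrictions of $\rho_{\ph\tup a}\circ\ph$ and $\rho_{\tup a}$ to $C_P(\tup a)$ are $\cF$-morphisms that carry $\tup a$ to $\rep a$. They therefore differ by a morphism of $C_\cF(\rep a)$, and by (F3) they agree after composing with $q_{C_\cF(\rep a)}$. So the family $(j^\cF_{\tup a})$ is compatible, and hence so is $(j^\cF_{\tup a}\cmp y)$. The latter contains all rows of $y$, so the rule is injective.

Now let $(x_{\tup a})$ be compatible, and let $\tup a$ be a representative. Every morphism of $A\x C_\cF(\tup a)$ is a restriction of some $\ph_*$ with $\ph\tup a=\tup a$. Thus Lemma \ref{lemmaStable}, with $L=\Id$, gives $\omega_{A\x C_\cF(\tup a)}\cmp x_{\tup a}=x_{\tup a}$. These $x_{\tup a}$ are therefore the rows of a morphism $y\colon A\x\free n\cF\to\cG$. For arbitrary $\tup a$, compatibility with $\rho_{\tup a}$ gives $x_{\tup a}=(\rho_{\tup a})_*\cmp x_{\rep a}=j^\cF_{\tup a}\cmp y$.
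\end{proof}

The compatibility of $(j^\cF_{\tup a})$ shows in particular that $\zeta_{\tup a}^{\rep a}$ does not depend on the choice of $\rho_{\tup a}$.

The proposition applies to unions of $p$-groups too, where compatibility means invariance under conjugation. Since an $\cF$-compatible family is $S$-compatible, there is a unique morphism $I_\cF\colon A\x\free nS\to A\x\free n\cF$ with
\begin{equation}\label{eqI}
j^S_{\tup a}\cmp I_\cF=j^\cF_{\tup a}\qquad\text{for all $\tup a$.}
\end{equation}
For a homomorphism $f\colon R\to S$, the usual map $\free n(f)$ applies $f$ to $C_R(\tup a)$ and then conjugates $f\tup a$ to its representative. In other words,
\begin{equation}\label{eqLf}
j^R_{\tup a}\cmp(A\x\free n(f))=f_*\cmp j^S_{f\tup a}
\end{equation}
for representatives $\tup a$. Both sides are $R$-compatible families, so \eqref{eqLf} holds for all $\tup a$.

\section{The functors $\free n$ and $\twist n$ for fusion systems}\label{secFunctors}

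We begin by stating the case of $p$-groups. The definitions and a proof are given in Appendix \ref{secGroups}.

\begin{theorem}[{\cite[Proposition 3.15 and Theorem 3.33]{RSS1}}]\label{thmGroups}
There are linear functors $\free n,\twist n\colon\AP\to\AP$ that agree on objects and homomorphisms with $A\x\free n(-)$, for $A=1$ and $A=\T^n$ respectively. The functor $\twist0$ is the identity, and the maps in parts $(iii)$ and $(v)$--$(vii)$ of Theorem \ref{thmIntroMain} are natural on $\AP$.
\end{theorem}

The next proposition is the main step. It makes no assumption about the values of $L$ on transfers.

\begin{prop}\label{propExtension}
Let $L\colon\AP\to\AP$ be a linear functor that agrees with $A\x\free n(-)$ on objects and homomorphisms. Then $L$ extends uniquely to a functor $\AF\to\AF$ with $L(\cF)=A\x\free n\cF$ and $L(q_\cF)=I_\cF$. For every fusion preserving $f\colon R\to S$ and every $n$-tuple $\tup a$ in $R$, the extension satisfies
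\begin{equation}\label{eqLfFusion}
j^\cE_{\tup a}\cmp L([R,f]_\cE^\cF)=f_*\cmp j^\cF_{f\tup a}.
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{propFamilies} for $S$, morphisms $x\colon L(S)\to\cG$ correspond to $S$-compatible families $x_{\tup a}=j^S_{\tup a}\cmp x$. For $\ph\in\cF(P,S)$ and $\tup a$ in $P$, equation \eqref{eqLf} gives
\[
j^P_{\tup a}\cmp L(\ph)\cmp x=\ph_*\cmp x_{\ph\tup a}.
\]
A morphism out of $L(P)$ is determined by its composites with the $j^P_{\tup a}$. Hence $x$ satisfies \eqref{eqStable} exactly when $(x_{\tup a})$ is $\cF$-compatible. By Lemma \ref{lemmaStable}, Proposition \ref{propFamilies} for $\cF$, and \eqref{eqI}, we obtain a bijection
\[
\AF(A\x\free n\cF,\cG)\xrightarrow{\ \cong\ }\{x\in\AF(L(S),\cG)\mid L(\omega_\cF)\cmp x=x\},\qquad y\mapsto I_\cF\cmp y.
\]
In particular, $I_\cF$ is an epimorphism and $L(\omega_\cF)\cmp I_\cF=I_\cF$. Let $T_\cF$ be the preimage of $x=L(\omega_\cF)$. Then
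\[
I_\cF\cmp T_\cF=L(\omega_\cF)\qquad\text{and}\qquad T_\cF\cmp I_\cF=\id,
\]
where the second equation follows by cancelling $I_\cF$ from $I_\cF\cmp T_\cF\cmp I_\cF=I_\cF$.

For $X\in\AF(\cE,\cF)$, define $L(X)=T_\cE\cmp L(X_R^S)\cmp I_\cF$. By the two equations above, this preserves composition and identities. It extends the given functor because $I_S=T_S=\id$, and it sends $q_\cF$ to $L(\omega_\cF)\cmp I_\cF=I_\cF$. By \eqref{eqUnderlying}, any extension as in the statement satisfies
\begin{equation}\label{eqDetermines}
I_\cE\cmp L(X)=L(X_R^S)\cmp I_\cF,
\end{equation}
which proves uniqueness. Finally, applying $L$ to \eqref{eqForward} gives $I_\cE\cmp L([R,f]_\cE^\cF)=L(f)\cmp I_\cF$. Precomposing with $j^R_{\tup a}$ and using \eqref{eqI} and \eqref{eqLf} yields \eqref{eqLfFusion}.
\end{proof}

\begin{definition}\label{defFunctors}
The functors $\free n,\twist n\colon\AF\to\AF$ are the extensions, given by Proposition \ref{propExtension}, of the functors of Theorem \ref{thmGroups}.
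\end{definition}

\begin{remark}
If the representatives for $\cE$ are chosen among those for $R$, then \eqref{eqDetermines} gives
\[
L(X)_{\tup a,\tup b}=\sum_{\tup b'}L(X_R^S)_{\tup a,\tup b'}\cmp(A\x\zeta_{\tup b'}^{\tup b}),
\]
where $\tup b'$ runs through the representatives for $S$ that are $\cF$-conjugate to $\tup b$. This is the defining formula in \cite[Propositions 4.8 and 5.5]{RSS2}, so we have constructed the same functors.
\end{remark}

\section{Properties of $\twist n$}\label{secProperties}

Natural transformations pass to summands for formal reasons (compare \cite[Proposition 6.4]{RSS2}).

\begin{lemma}\label{lemmaNatural}
Let $\Phi,\Psi\colon\AF\to\AF$ be functors, and let $\eta$ be a natural transformation between their restrictions to $\AP$. Then the morphisms $\eta_\cF=\Phi(t_\cF)\cmp\eta_S\cmp\Psi(q_\cF)$ are natural on $\AF$, and $\Phi(q_\cF)\cmp\eta_\cF=\eta_S\cmp\Psi(q_\cF)$.
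\end{lemma}

\begin{proof}
For $X\in\AF(\cE,\cF)$, equation \eqref{eqUnderlying} gives
\begin{align*}
\Phi(X)\cmp\eta_\cF&=\Phi(t_\cE)\cmp\Phi(X_R^S)\cmp\eta_S\cmp\Psi(q_\cF)\\
&=\Phi(t_\cE)\cmp\eta_R\cmp\Psi(X_R^S)\cmp\Psi(q_\cF)=\eta_\cE\cmp\Psi(X).
\end{align*}
The last assertion is the case $X=q_\cF$.
\end{proof}

We treat the four maps of Theorem \ref{thmIntroMain} together. Each goes from some $\twist N\cF$ to $\Psi(\cF)$, where $\Psi$ is a functor. We describe it by morphisms $\mu^\cF_{\tup a}\colon\T^N\x C_S(\tup a)\to\Psi(\cF)$ that are defined for all $N$-tuples $\tup a$.

\smallskip\noindent\emph{Permutation and evaluation.} Let $\tau\colon\{1,\dotsc,n\}\to\{1,\dotsc,N\}$ be injective, and write $\tau\tup a=(a_{\tau(1)},\dotsc,a_{\tau(n)})$. Take $\Psi=\twist n$ and put
\begin{equation}\label{eqMuOne}
\mu^\cF_{\tup a}=h_{\tup a}\cmp j^\cF_{\tau\tup a},\qquad h_{\tup a}(\tup t,z)=\Bigl(\tau\tup t,\ z\prod_{i\notin\operatorname{im}\tau}a_i^{t_i}\Bigr)\in\T^n\x C_S(\tau\tup a).
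\end{equation}
Part $(iii)$ corresponds to bijective $\tau$, part $(v)$ to $n=0$, and part $(vi)$ to the standard inclusion with $N=n+1$.

\smallskip\noindent\emph{Iteration.} For part $(vii)$, take $N=n+m$ and $\Psi=\twist m\twist n$. For $\tup a=(\tup x,\tup y)$, put
\begin{equation}\label{eqMuTwo}
\mu^\cF_{\tup a}=h_{\tup a}\cmp j^{\T^n\x C_S(\tup x)}_{\tup0\x\tup y}\cmp\twist m(j^\cF_{\tup x}),\qquad h_{\tup a}((\tup s,\tup r),z)=(\tup r,(\tup s,z)).
\end{equation}

\begin{lemma}\label{lemmaRows}
The homomorphisms in parts $(v)$--$(vii)$ of Theorem \ref{thmIntroMain} are fusion preserving, and the map in $(vii)$ is an isomorphism onto the stated components. For each of the four maps and each representative $\tup a$, row $\tup a$ of the map is $\mu^\cF_{\tup a}$.
\end{lemma}

\begin{proof}
Each of the homomorphisms commutes with applying to $z$ an $\cF$-morphism that fixes $\tup a$, so it is fusion preserving. In view of \eqref{eqForward}, formula \eqref{eqMuOne} restates the definitions in $(iii)$, $(v)$, and $(vi)$.

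In $(vii)$, the tuple $\tup x$ is a representative by Convention \ref{convReps}. So $j^\cF_{\tup x}$ is induced by the inclusion of a component, and \eqref{eqLfFusion} turns \eqref{eqMuTwo} into $h_{\tup a}\cmp j^{\twist n\cF}_{\tup0\x\tup y}$. The conjugates of $\tup0\x\tup y$ in $\T^n\x C_\cF(\tup x)$ are the tuples $\tup0\x\tup y'$ for which $(\tup x,\tup y')$ is $\cF$-conjugate to $(\tup x,\tup y)$. Hence $\tup0\x\tup y$ is fully centralized, $\mu^\cF_{\tup a}$ is the stated row, and the components correspond bijectively as claimed. Each $h_{\tup a}$ is an isomorphism of fusion systems, since $C_{C_\cF(\tup x)}(\tup y)=C_\cF(\tup x,\tup y)$.
\end{proof}

\begin{theorem}\label{thmMain}
The functors $\twist n$ of Definition \ref{defFunctors} have all the properties listed in Theorem \ref{thmIntroMain}.
\end{theorem}

\begin{proof}
Parts $(\emptyset)$ and $(ii)$ hold by construction. For $n=0$ we have $I_\cF=q_\cF$, so $(i)$ follows from the uniqueness in Proposition \ref{propExtension}.

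For $(iv)$, equation \eqref{eqLfFusion} with $A=1$ says that row $\tup a$ of $\free n([R,\ph]_\cE^\cF)$ has the single entry $\ph|_{C_R(\tup a)}\cmp\zeta_{\ph(\tup a)}^{\tup b}$. This entry is a morphism out of $C_\cE(\tup a)$, so precomposing it with $\omega_{C_\cE(\tup a)}$ does not change it. That gives the stated formula. The same equation with $A=\T^n$ gives the assertion about $\twist n$.

For $(iii)$ and $(v)$--$(vii)$, let $\eta\colon\twist N\Rightarrow\Psi$ be the natural transformation on $\AP$ from Theorem \ref{thmGroups}, and extend it to $\AF$ by Lemma \ref{lemmaNatural}. We must identify $\eta_\cF$. By Lemma \ref{lemmaRows} for $S$, we have $j^S_{\tup a}\cmp\eta_S=\mu^S_{\tup a}$ when $\tup a$ is a representative for $S$. The maps $h_{\tup a}$ commute with conjugation in $S$, so both sides are $S$-compatible families, and the equation holds for all $\tup a$. Moreover, \eqref{eqI} gives $\mu^S_{\tup a}\cmp\Psi(q_\cF)=\mu^\cF_{\tup a}$ in both \eqref{eqMuOne} and \eqref{eqMuTwo}. Therefore
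\[
j^\cF_{\tup a}\cmp\eta_\cF=j^S_{\tup a}\cmp\twist N(q_\cF)\cmp\eta_\cF=j^S_{\tup a}\cmp\eta_S\cmp\Psi(q_\cF)=\mu^\cF_{\tup a}.
\]
By Lemma \ref{lemmaRows}, $\eta_\cF$ is the map described in Theorem \ref{thmIntroMain}, which is thus natural.

Finally, by Proposition \ref{propFamilies} with $A=1$, the map $\sigma$ on $\free n\cF$ is characterized by $j^\cF_{\tup a}\cmp\sigma=j^\cF_{\sigma\tup a}$ for all $\tup a$. So these maps form an action of $\Sigma_n$, and the natural transformations in $(iii)$ are isomorphisms.
\end{proof}

\section{$\twist n$ and $p$-completion}\label{secCompletion}

Give each finite group $G$ a Sylow $p$-subgroup, with inclusion $i_G\colon S\to G$ and fusion system $\cF_G$. By \cite[Theorem 1.1]{RSSp}, the $p$-completion functor $(-)^\wedge_p\colon\AG\to\AF$ sends $G$ to $\cF_G$, and it sends $X\in\AG(G,H)$ to $X_{\cF_G}^{\cF_H}\cmp(H_{\cF_H}^{\cF_H})^{-1}$. Here the decorations denote restriction to the Sylow subgroups, and unions are treated entry by entry. We need only two consequences: the functor does not change bisets between $p$-groups, and $(i_G)^\wedge_p=q_{\cF_G}$.

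The functor $\twist{n,p}$ is recalled in Appendix \ref{secGroups}. As in \cite[Section 7]{RSS2}, we have $\twist{n,p}G=\coprod\T^n\x C_G(\tup a)$, indexed by the representatives $\tup a$ for $\cF_G$. Since $\tup a$ is fully centralized, $C_S(\tup a)$ is a Sylow subgroup of $C_G(\tup a)$ \cite[Proposition 1.3]{BLO}, and the fusion system induced on it is $C_{\cF_G}(\tup a)$. With these Sylow subgroups, the two functors of Theorem \ref{thmIntroCompletion} agree on objects.

\begin{proof}[Proof of Theorem \ref{thmIntroCompletion}]
Put $\Phi=(-)^\wedge_p\circ\twist{n,p}$ and $\Psi=\twist n\circ(-)^\wedge_p$. These functors agree on bisets between $p$-groups. They also agree on $i_G$. Indeed, $\rho_{\tup a}$ is a $G$-conjugation carrying $\tup a$ to $\rep a$, so row $\tup a$ of $\twist{n,p}(i_G)$ is $(\rho_{\tup a})_*$ followed by the Sylow inclusion into $\T^n\x C_G(\rep a)$. Its $p$-completion is $j^{\cF_G}_{\tup a}$, whence $\Phi(i_G)=I_{\cF_G}=\Psi(i_G)$.

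Let $X\in\AG(G,H)$. By Sylow's theorem, every basis element $[P,\ph]_S^H$ factors through $i_H$. So $i_G\cmp X=Y\cmp i_H$ for some virtual biset $Y$ between the Sylow subgroups, and
\[
I_{\cF_G}\cmp\Phi(X)=\Phi(Y)\cmp\Phi(i_H)=\Psi(Y)\cmp\Psi(i_H)=I_{\cF_G}\cmp\Psi(X).
\]
As $I_{\cF_G}$ is an epimorphism, $\Phi(X)=\Psi(X)$.
\end{proof}

\appendix
\section{Auxiliary results about bisets of finite groups}\label{secGroups}

In this appendix we construct $\twist{n,p}$ and prove Theorem \ref{thmGroups}. The construction by return times is that of \cite{RSS1}. We shorten the verifications by a change of coordinates, the algebraic form of rotating a loop, which splits off the factor $\T^n$.

Groups are finite, and tuples consist of commuting elements of $p$-power order. On $p$-groups this is no restriction, and there $\twist{n,p}=\twist n$. All constructions are additive in the biset, so it suffices to treat actual bisets between single groups.

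Let $X$ be a $(G,H)$-biset with free right action, and let $x\in X$. Put $G_x=\{g\in G\mid gx\in xH\}$, and define the homomorphism $c_x\colon G_x\to H$ by $gx=xc_x(g)$. For $g\in G$, let $k_x(g)$ be the least $k\geq1$ with $g^k\in G_x$, and define the \emph{first return} of $g$ to be
\[\pi_x(g)=c_x(g^{k_x(g)}).\]
We apply $\pi_x$ to tuples entry by entry.

\begin{lemma}\label{lemmaReturn}
Let $\tup a$ be a tuple in $G$, and let $g\in G$ and $h\in H$.
\begin{enumerate}
\item[(a)] $\pi_x(\tup a)$ is a tuple in $H$, and it is centralized by $c_x(G_x\cap C_G(\tup a))$.
\item[(b)] $\pi_{gxh}(g\tup ag^{-1})=h^{-1}\pi_x(\tup a)h$.
\item[(c)] If $Y$ is an $(H,K)$-biset with free right action and $(x,y)\in X\x_HY$, then $\pi_{(x,y)}=\pi_y\circ\pi_x$ and $k_{(x,y)}(g)=k_x(g)\,k_y(\pi_x(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $c_x$ is a homomorphism, and (b) is immediate from the definition. For (c), we have $g^m(x,y)\in(x,y)K$ if and only if $g^m\in G_x$ and $c_x(g^m)\in H_y$, and then $c_{(x,y)}(g^m)=c_y(c_x(g^m))$. These conditions say that $m=k_x(g)\,l$ with $\pi_x(g)^l\in H_y$.
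\end{proof}

For tuples $\tup a$ in $G$ and $\tup b$ in $H$, put
\[X_{\tup a,\tup b}=\{x\in X\mid\pi_x(\tup a)=\tup b\}.\]
By (b), this is a $(C_G(\tup a),C_H(\tup b))$-biset, and conjugate tuples give bisets that correspond under conjugation. Let $\Lambda_n(X)$ be the matrix of these bisets, indexed by representative $n$-tuples. Let $\free n(X)$ be the matrix of the subsets on which every $k_x(a_i)$ equals $1$. Its entries are $\{x\mid a_ix=xb_i\text{ for all }i\}$, as in \cite{RSS1}. Finally, let $\theta$ be the automorphism
\[\theta_{\tup a}(\tup t,z)=(\tup t,\tup a^{\tup t}z)\]
on each component $\T^n\x C_G(\tup a)$, and define
\begin{equation}\label{eqShear}
\twist{n,p}(X)=\theta\cmp(\T^n\x\Lambda_n(X))\cmp\theta^{-1}.
\end{equation}
Its entries are the sets $\T^n\x X_{\tup a,\tup b}$, with the groups acting through $\theta_{\tup a}$ and $\theta_{\tup b}$.

Let us check that this is the functor of \cite{RSS1}. According to \cite[Proposition 3.31]{RSS1}, each orbit $[R,\ph]_{C_G(\tup a)}^H$ of the restriction of $X$ to $C_G(\tup a)$ contributes to row $\tup a$ the biset
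\begin{equation}\label{eqWind}
[\ev_{\tup a}^{-1}(R),(\id\x\ph)\circ\wind],\qquad\wind(\tup t,z)=\Bigl(\tup t,\ z\prod_ia_i^{t_i-k_it_i}\Bigr).
\end{equation}
Here $\ev_{\tup a}(\tup t,z)=\tup a^{\tup t}z$, and $k_i\geq1$ is least with $a_i^{k_i}\in R$. The contribution lies in column $\tup b=(\ph(a_i^{k_i}))_i$, where $\ph$ has been conjugated so that $\tup b$ is a representative.

Choose $x$ in the orbit with $R=G_x\cap C_G(\tup a)$ and $\ph=c_x|_R$. Then $\pi_x(\tup a)=\tup b$. By (a) and (b), the orbit contributes exactly $C_G(\tup a)xC_H(\tup b)=[R,\ph]_{C_G(\tup a)}^{C_H(\tup b)}$ to row $\tup a$ of $\Lambda_n(X)$. Its contribution to \eqref{eqShear} is therefore
\[[\theta_{\tup a}^{-1}(\T^n\x R),\ \theta_{\tup b}^{-1}\circ(\id\x\ph)\circ\theta_{\tup a}].\]
The subgroup is $\ev_{\tup a}^{-1}(R)$, and the homomorphism sends $(\tup t,z)$ to $(\tup t,\tup b^{-\tup t}\ph(\tup a^{\tup t}z))$. This is \eqref{eqWind}.

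\begin{proof}[Proof of Theorem \ref{thmGroups}]
We prove the assertions for $\twist{n,p}$ on all finite groups.

\smallskip\noindent\emph{Composition.} Let $\tau$ be as in \eqref{eqMuOne}, let $\tup a$ be any $N$-tuple in $G$, and let $\tup c$ be any $n$-tuple in $K$. The canonical map
\begin{equation}\label{eqCompose}
\coprod_{\tup b}X_{\tup a,\tup b}\x_{C_H(\tup b)}Y_{\tau\tup b,\tup c}\longrightarrow(X\x_HY)_{\tau\tup a,\tup c},
\end{equation}
where $\tup b$ runs through the representative $N$-tuples in $H$, is an isomorphism of $(C_G(\tup a),C_K(\tup c))$-bisets. Indeed, by (b), each point of $X\x_HY$ can be written as $(x,y)$ with $\pi_x(\tup a)$ a representative $\tup b$, uniquely up to the action of $C_H(\tup b)$. By (c), the point lies in the target exactly when $\pi_y(\tau\tup b)=\tup c$.

The case $\tau=\id$ shows that $\Lambda_n$ preserves composition, and hence so does $\twist{n,p}$. The same is true of $\free n$, because return times multiply by (c).

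\smallskip\noindent\emph{Homomorphisms.} The biset of $f\colon G\to H$ is $H$, with all return times equal to $1$ and $\pi_x(\tup a)=x^{-1}f(\tup a)x$. So $X_{\tup a,\tup b}$ is either empty or a coset $xC_H(\tup b)$, which is the biset of $z\mapsto x^{-1}f(z)x$. Thus $\Lambda_n(f)=\free n(f)$ is the usual map. Since $\theta$ commutes with the maps induced by homomorphisms, $\twist{n,p}(f)=\T^n\x\free n(f)$. In particular, identities are preserved. For $n=0$, formula \eqref{eqShear} returns $X$.

\smallskip\noindent\emph{Permutation and evaluation.} Let $u_G$ be the matrix of $(C_G(\tup a),C_G(\tup a'))$-bisets $G_{\tau\tup a,\tup a'}$, for representative $N$-tuples $\tup a$ and $n$-tuples $\tup a'$. It is the map induced by the inclusions $C_G(\tup a)\leq C_G(\tau\tup a)$. By \eqref{eqCompose} with $Y=H$, the matrix $\Lambda_N(X)\cmp u_H$ has entries $X_{\tau\tup a,\tup c}$. So does $u_G\cmp\Lambda_n(X)$, by \eqref{eqCompose} for $G\x_GX$, the tuple $\tau\tup a$, and the identity injection. Hence $u\colon\Lambda_N\Rightarrow\Lambda_n$ is natural, and so is $\theta\cmp(\tau\x u)\cmp\theta^{-1}\colon\twist{N,p}\Rightarrow\twist{n,p}$. On the component of $\tup a$, the latter is induced by
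\[(\tup t,z)\mapsto(\tau\tup t,(\tau\tup a)^{-\tau\tup t}\,\tup a^{\tup t}z),\]
which is the map $h_{\tup a}$ of \eqref{eqMuOne}. This proves naturality in $(iii)$, $(v)$, and $(vi)$.

\smallskip\noindent\emph{Iteration.} Let $W=\T^n\x X_{\tup a,\tup b}$ be an entry of $\twist{n,p}(X)$, let $(\tup t,x)\in W$, and let $g\in C_G(\tup a)$. Then $(\tup0,g)^k(\tup t,x)=(\tup t,g^kx)$. By (a), $g^kx$ lies in $xC_H(\tup b)$ as soon as it lies in $xH$. Hence $\pi_{(\tup t,x)}(\tup0,g)=(\tup0,\pi_x(g))$.

For an $m$-tuple $\tup a'$ in $C_G(\tup a)$, it follows that row $\tup0\x\tup a'$ of $\twist{m,p}(W)$ is supported in the columns $\tup0\x\tup b'$, where its entries are
\[\T^m\x\T^n\x X_{(\tup a,\tup a'),(\tup b,\tup b')}.\]
The element $(\tup r,(\tup s,z))$ acts on this set from the left as $(\tup r,\tup s,\tup a^{\tup s}(\tup a')^{\tup r}z)$, and likewise from the right with $\tup b$ and $\tup b'$. Under the isomorphisms $((\tup s,\tup r),z)\mapsto(\tup r,(\tup s,z))$, this is the entry of $\twist{n+m,p}(X)$ in row $(\tup a,\tup a')$ and column $(\tup b,\tup b')$. This proves naturality in $(vii)$.
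\end{proof}

\end{document}
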